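# A Lee-Yang theorem for zeta-urns and the finite size scaling of their zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Lee-Yang theorem for the grand-canonical zeta-urn model, with weights $s^{-\beta}$, which holds at every system size $S$ and for every real $\beta$. For $\beta>-1$ all nontrivial zeros lie strictly inside the curve $1/\mathrm{Li}_\beta(e^{i\theta})$. For $\beta\le-1$ they are negative and simple, and this threshold is sharp. For large $S$ we also locate the zeros individually: all of them when $\beta\ge2$, and all but a bounded number when $1<\beta<2$. This gives the scaling amplitudes for transitions of every order, a $\ln S/S$ displacement of the leading zeros at the first order transition, and the logarithmic corrections at $\beta=2$.

**Key words:** Lee-Yang zeros, finite size scaling, condensation, convex univalent functions

## 1. Introduction

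In this paper we show that the partition function zeros of the zeta-urn model obey exact constraints at every finite size, as do those of the Ising ferromagnet [1], and we determine how individual zeros approach their limiting locus.

Bialas, Burda and Johnston [2] computed these zeros numerically. They tested scaling laws for the imaginary parts of the leading zeros, $y_j\sim j/S$ for $\beta>2$ and $y_j\sim(j/S)^{\beta-1}$ for $1<\beta<2$, and left the logarithmic case $\beta=2$ and the quantitative study of higher order transitions open. They also observed an airfoil-shaped locus for $-1<\beta<0$, which collapses onto the negative axis for $\beta\le-1$.

Burda, Johnston and Kieburg [3] later derived the limiting locus and density by saddle point and electrostatic arguments. They require the generating function of the weights to be injective in the unit disc, which fails for $\beta<-1$. The same polynomials occur in the pinning model. There Giacomin and Greenblatt [4] proved convergence of the zeros to a curve for the generating function $1-(1-t)^\alpha$, $0<\alpha<1$, and found the leading zeros for general weights with $\beta=3/2$. Adsorbing Dyck paths were treated in [5]. These results are asymptotic in $S$. By contrast, theorem 1 below holds for every $S$. Theorem 2 resolves single zeros along the whole locus and includes the range $\beta\ge2$.

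Section 2 defines the model and collects the classical facts we need. In section 3 we state the Lee-Yang theorem and prove it for $\beta\ge0$. In section 4 we derive a quantization rule for the zeros. Subsections 5.1 and 5.2 apply it to first and higher order transitions, and subsection 5.3 completes the proof of the Lee-Yang theorem for $\beta<0$. Section 6 is a summary.

## 2. Zeta-urn models

The grand-canonical partition function for $S$ particles at fugacity $z$ is

$$Z_S(z)=\sum_{N=1}^S z^N\sum_{\substack{s_1+\dots+s_N=S\\ s_i\ge1}}(s_1\cdots s_N)^{-\beta}.$$

It is monic of degree $S$, with a simple trivial zero at the origin. With $Z_0=1$,

$$\sum_{S\ge0}Z_S(z)t^S=\frac1{1-zW(t)},\qquad W(t)=\mathrm{Li}_\beta(t)=\sum_{s\ge1}\frac{t^s}{s^\beta}. \tag{2.1}$$

For $\beta>1$ the condensation transition is at $z_c=1/\zeta(\beta)$.

The function $W$ is analytic in the cut plane $\mathbb C\setminus[1,\infty)$, and $tW'=\mathrm{Li}_{\beta-1}$. We use the standard representations [6]

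$$W(t)=\frac1{\Gamma(\beta)}\int_0^1\frac{t\,(-\ln\xi)^{\beta-1}}{1-\xi t}\,d\xi\qquad(\beta>0), \tag{2.2}$$

$$W(t)=\Gamma(a)\sum_{k\in\mathbb Z}(2\pi ik-\ln t)^{-a}\qquad(a=1-\beta>1). \tag{2.3}$$

For $\beta>1$ put $\Lambda(\omega)=W(e^\omega)-\zeta(\beta)$. As $\omega\to0$ we have [6], for some $\delta>0$,

$$\Lambda(\omega)=\begin{cases}\zeta(\beta-1)\,\omega+O(|\omega|^{1+\delta}),&\beta>2,\\ \omega\,[1-\ln(-\omega)]+O(\omega^2),&\beta=2,\\ \Gamma(1-\beta)(-\omega)^{\beta-1}+O(\omega),&1<\beta<2,\end{cases} \tag{2.4}$$

and $\omega\Lambda'/\Lambda\to\min(1,\beta-1)$.

Two further results are needed. Lewis [7] proved that for $\beta\ge0$ the function $W$ maps the unit disc $\mathbb D$ univalently onto a convex domain. By Alexander's theorem, $W=t\,\mathrm{Li}_{\beta+1}'$ is then starlike, hence univalent, in $\mathbb D$ for all $\beta\ge-1$.

The second result concerns Pick functions, that is, analytic functions with $\operatorname{Im}F\ge0$ in the upper half-plane. The following are equivalent [8]:

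- $F(t)=\int_{[0,1]}(1-\xi t)^{-1}d\nu(\xi)$ for a finite positive measure $\nu$;
- $F$ is a Pick function, analytic and nonnegative on $(-\infty,1)$;
- $F$ is analytic at $0$, and $tF(t)$ is a Pick function, real and analytic on $(-\infty,1)$.

We call such an $F$ a *moment function*.

## 3. Partition function zeros

For $\beta>-1$, the map $1/W$ sends $\mathbb D$ onto the complement of a compact set $K$. Its boundary is the curve $1/W(e^{i\theta})$, and its complement is the continuation of the fluid phase to complex fugacity.

**Theorem 1.** *Let $S\ge2$.*

*(a) If $\beta>-1$, every nontrivial zero of $Z_S$ lies in the interior of $K$.*

*(b) If $\beta\le-1$, the $S-1$ nontrivial zeros of $Z_S$ are negative and simple.*

*Moreover, all the $Z_S$ have only real zeros if and only if $\beta\le-1$ or $\beta=0$.*

For $\beta=0$ one has $Z_S=z(1+z)^{S-1}$. For $\beta>0$ the polynomial $Z_3/z=z^2+2^{1-\beta}z+3^{-\beta}$ has negative discriminant. This settles the last assertion for $\beta\ge0$.

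We now prove (a) for $\beta\ge0$. The set $K$ need not be convex: for $1<\beta<2$ it has a re-entrant corner at $z_c$. We use instead the convexity of $W(\mathbb D)$, in a quadratic estimate modelled on Clunie's coefficient method [9].

Fix $0<|\tau|<1$. A theorem of Sheil-Small and Suffridge [10, 11] states that, for convex univalent $W$,

$$p(t)=\frac{2tW'(t)}{W(t)-W(\tau)}-\frac{t+\tau}{t-\tau}$$

has nonnegative real part in $\mathbb D$. Since $p(0)=1$, the Herglotz formula gives $p(\tau\lambda)=1+2\sum_{k\ge1}m_k\lambda^k$. Here $m_k=\int\xi^kd\mu(\xi)$, and $\mu$ is a probability measure on $|\xi|=|\tau|$.

Put $u_n=\tau^nZ_n(1/W(\tau))$ and $U(\lambda)=\sum_n u_n\lambda^n=[1-W(\tau\lambda)/W(\tau)]^{-1}$. Then

$$\frac{\lambda U'}{U}=\frac12\left[\frac{1+\lambda}{1-\lambda}-p(\tau\lambda)\right]=\sum_{k\ge1}(1-m_k)\lambda^k .$$

Comparing coefficients gives

$$\int V_n\,d\mu=A_n-nu_n,\qquad A_n=\sum_{k=0}^{n-1}u_k,\qquad V_n(\xi)=\sum_{k=1}^n\xi^ku_{n-k}. \tag{3.1}$$

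Let $e_n=\int|V_n|^2d\mu$, so that $e_0=0$. Since $V_{n+1}=\xi(u_n+V_n)$ and $|\xi|\le1$, equation (3.1) yields

$$e_{n+1}\le e_n+|u_n|^2+2\operatorname{Re}\,[\bar u_n(A_n-nu_n)]=e_n+|A_{n+1}|^2-|A_n|^2-2n|u_n|^2 .$$

Summing over $n$, and applying the Cauchy-Schwarz inequality to (3.1), we obtain

$$|A_S-Su_S|^2\le e_S\le|A_S|^2-2\sum_{k=1}^{S-1}k|u_k|^2 .$$

Therefore

$$2S\operatorname{Re}(\bar A_Su_S)\ \ge\ S^2|u_S|^2+2\sum_{k=1}^{S-1}k|u_k|^2 . \tag{3.2}$$

The right-hand side is positive because $u_1=\tau/W(\tau)\ne0$. Hence $u_S\neq0$. By continuity, (3.2) also holds for $|\tau|=1$ whenever $W(\tau)$ is finite, so there are no nontrivial zeros on the boundary of $K$ either. This proves (a) for $\beta\ge0$.

Only convexity was used, so the argument also applies to $W=1-(1-t)^\alpha$. The localized region of the model in [4] is thus free of zeros at every size.

## 4. Finite size analysis

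Throughout this section $\beta>1$ is fixed, and constants may depend on $\beta$.

By (2.2), the imaginary parts of $W$, $tW'$ and $W'$ all have the sign of $\operatorname{Im}t$. By the Noshiro-Warschawski criterion, $W$ is univalent in each half-plane. It maps each half-plane into itself and is increasing on $(-\infty,1)$, so it is univalent in the whole cut plane.

In particular, $\Lambda$ is univalent in the strip $0<\operatorname{Im}\omega<2\pi$, and neither $\Lambda$ nor $\Lambda'$ takes a value in $[0,\infty)$ there. Choosing their arguments in $(0,2\pi)$, we define

$$H=\Lambda^2/\Lambda',\qquad \ln H=2\ln\Lambda-\ln\Lambda' .$$

For $\operatorname{Im}\omega\le\pi$ both arguments lie in $(0,\pi]$. The reflection $\omega\mapsto2\pi i+\bar\omega$ replaces $\arg H$ by $2\pi-\arg H$. Thus $-\pi\le\arg H\le3\pi$ throughout the strip. We also set

$$X(\omega)=S\min(|\omega|,|\omega-2\pi i|),\qquad \eta=\tfrac12\min(1,\beta-1).$$

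**Theorem 2.** *Let $j_0=1$ if $\beta\ge2$, and let $j_0$ be a sufficiently large constant if $1<\beta<2$. For all large $S$, the polynomial $Z_S$ has distinct zeros $z_j=1/\mathrm{Li}_\beta(e^{\omega_j})$, $j_0\le j\le S-j_0$, such that, uniformly in $j$,*

$$S\omega_j=\beta\ln S+\ln H(\omega_j)+(2j-1)\pi i+O\big(X(\omega_j)^{-\eta}\big), \tag{4.1}$$

$$0\le S\operatorname{Re}\omega_j\le2\beta\ln S,\qquad|S\operatorname{Im}\omega_j-2\pi j|\le2\pi+1 . \tag{4.2}$$

*If $\beta\ge2$, then $S\operatorname{Re}\omega_j\ge\frac12\ln\ln S$, so the error in (4.1) tends uniformly to zero. In that case the $z_j$ are all the nontrivial zeros, and they are simple.*

*Proof.* We begin with the usual separation into a pole and a cut contribution (compare [3, 4]). Let $w=W(e^\omega)$. By univalence, $1/(w-W(t))$ has a single pole and is bounded away from it. Let $\Lambda_\pm(\xi)=W(e^\xi\pm i0)-\zeta(\beta)$ for $\xi>0$. By (2.2), $\operatorname{Im}\Lambda_\pm=\pm\pi\xi^{\beta-1}/\Gamma(\beta)$. Expanding the Cauchy contour for the coefficients in (2.1) gives

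$$\frac{Z_S(1/w)}w=\frac{e^{-S\omega}}{\Lambda'(\omega)}+\frac1{\Gamma(\beta)}\int_0^\infty\frac{\xi^{\beta-1}e^{-S\xi}\,d\xi}{[\Lambda(\omega)-\Lambda_+(\xi)]\,[\Lambda(\omega)-\Lambda_-(\xi)]}. \tag{4.3}$$

We estimate the integral for $0\le\operatorname{Re}\omega\le1$ and $1/S\le\operatorname{Im}\omega\le2\pi-1/S$. By reflection we may take $\operatorname{Im}\omega\le\pi$.

On the closed rectangle $[0,1]+i[0,\pi]$ with the origin removed, $\Lambda$ and $\Lambda'$ are continuous and nonzero. Together with (2.4), this gives

$$|\Lambda'(\omega)|\asymp\frac{|\Lambda(\omega)|}{|\omega|},\qquad|\Lambda_\pm(\xi)|\le C\left(\frac{\xi}{|\omega|}\right)^{\eta}|\Lambda(\omega)|\quad(\xi\le|\omega|).$$

Choose $\delta\in(0,1)$ with $C\delta^\eta\le1/2$. For $\xi\le\delta|\omega|$, the denominator in (4.3) equals $\Lambda(\omega)^2[1+O((\xi/|\omega|)^\eta)]$.

For larger $\xi$ we use the fact that $\Lambda$ is univalent in the strip and omits the values $\Lambda_\pm(\xi)$. Koebe's quarter theorem gives

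$$|\Lambda(\omega)-\Lambda_\pm(\xi)|\ge\tfrac14\,|\Lambda'(\omega)|\operatorname{Im}\omega\ge c\,|\Lambda(\omega)|/X .$$

Relative to $S^{-\beta}\Lambda^{-2}$, this range therefore contributes $O(X^2\int_{\delta X}^\infty r^{\beta-1}e^{-r}dr)=O(X^{-\eta})$. Hence

$$\frac{Z_S(1/w)}w=\frac{e^{-S\omega}}{\Lambda'(\omega)}+\frac{1+\varepsilon_S(\omega)}{S^\beta\Lambda(\omega)^2},\qquad\varepsilon_S=O(X^{-\eta}),$$

with $\varepsilon_S$ continuous. Consequently, with $\sigma=S\omega$, every fixed point of

$$T_j(\sigma)=\beta\ln S+\ln H(\sigma/S)-\ln[1+\varepsilon_S(\sigma/S)]+(2j-1)\pi i$$

gives a zero of $Z_S$. Consider the rectangle

$$R_j=\{\sigma:\ L\le\operatorname{Re}\sigma\le2\beta\ln S,\quad|\operatorname{Im}\sigma-2\pi j|\le2\pi+1,\quad2\le\operatorname{Im}\sigma\le2\pi S-2\},$$

where $L=\frac12\ln\ln S$ for $\beta\ge2$ and $L=0$ otherwise. On $R_j$ the quantity $X$ is large, because either $L$ or $j_0$ is large. So $\varepsilon_S$ is as small as we please. We claim that $T_j$ maps $R_j$ into itself.

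For the real part, (2.4) shows that

$$S^\beta|H|\asymp\begin{cases}S^{\beta-2}X^2,&\beta>2,\\ X^2\ln(e+S/X),&\beta=2,\\ X^\beta,&1<\beta<2.\end{cases} \tag{4.4}$$

This is at least $c\ln S$ in the first two cases, and is large in the third. Since $H$ is bounded, $L\le\operatorname{Re}T_j\le2\beta\ln S$.

For the imaginary part, $-\pi\le\arg H\le3\pi$ gives $|\operatorname{Im}T_j-2\pi j|\le2\pi+1$. This implies the last condition in $R_j$ unless $j=1$ or $j=S-1$, which occur only for $\beta\ge2$. On $R_1$ we have $\omega\to0$, so $\arg H=2\arg\omega+o(1)$ by (2.4), and $\operatorname{Im}T_1\ge\pi-o(1)>2$. The case $j=S-1$ follows by reflection.

Brouwer's theorem now gives a fixed point in each $R_j$. These points are distinct, since $T_j-T_k=2\pi i(j-k)$, and univalence makes the corresponding zeros distinct. For $\beta\ge2$ we have found $S-1$ nonzero zeros, which exhausts the degree. ∎

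## 5. Results

By (4.2), $\omega_j=2\pi ij/S+O(\ln S/S)$. For $\beta>1$ this proves the limiting distribution derived in [3]. It also shows that every point of $\partial K$ is a limit of zeros, so the zero-free region in theorem 1(a) cannot be enlarged.

Near the critical point we use

$$z_j=z_c-z_c^2\Lambda(\omega_j)+O\big(|\Lambda(\omega_j)|^2\big),$$

and we write $\sigma_j=S\omega_j$ and $y_j=|\operatorname{Im}z_j|$.

### 5.1. First order regime

Let $\beta>2$ and fix $j$. Then $H(\omega_j)=\zeta(\beta-1)\,\omega_j^2\,[1+o(1)]$, and (4.1) becomes

$$\sigma_j-2\ln\sigma_j=(\beta-2)\ln S+\ln\zeta(\beta-1)+(2j-1)\pi i+o(1).$$

The real part of $\sigma_j$ diverges while its imaginary part stays bounded. Hence $\sigma_j\sim(\beta-2)\ln S$, and substituting this in the logarithm gives

$$z_j=z_c-\frac{\zeta(\beta-1)}{\zeta(\beta)^2S}\Big[(\beta-2)\ln S+2\ln\ln S+\ln\big((\beta-2)^2\zeta(\beta-1)\big)+(2j-1)\pi i+o(1)\Big]. \tag{5.1}$$

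In particular,

$$\frac{j-1/2}S\sim\frac{\zeta(\beta)^2}{2\pi\zeta(\beta-1)}\,y_j .$$

This proves the linear law tested in [2] and determines its slope and offset. For $\beta=9/2$ the slope is $0.1571$, close to the value $0.1575$ used there to fit the $y_j$.

Equation (5.1) also shows that the distance of the leading zeros from $z_c$ is of order $\ln S/S$, rather than $1/S$. It is dominated by a real displacement that is invisible in $y_j$.

### 5.2. Second (and higher) order regime

At $\beta=2$, where $z_c=6/\pi^2$, fix $j$ again. Now $H(\omega_j)=\omega_j^2\ln S\,[1+o(1)]$, so

$$\sigma_j-2\ln\sigma_j=\ln\ln S+(2j-1)\pi i+o(1).$$

Thus $\sigma_j\sim\ln\ln S$, and (2.4) gives $\Lambda(\omega_j)=[\sigma_j+o(1)]\ln S/S$. Therefore

$$z_j=z_c-\frac{36}{\pi^4}\,\frac{\ln S}S\Big[\ln\ln S+2\ln\ln\ln S+(2j-1)\pi i+o(1)\Big]. \tag{5.2}$$

The imaginary parts acquire a factor $\ln S$, and the distance from $z_c$ acquires a further factor $\ln\ln S$.

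For $1<\beta<2$, let $j\to\infty$ with $j/S\to0$. Equations (4.1) and (4.4) give $\operatorname{Re}\sigma_j=O(\ln j)$, so $\omega_j\sim2\pi ij/S$. Hence

$$z_j-z_c\sim\frac{|\Gamma(1-\beta)|}{\zeta(\beta)^2}\,e^{-i\pi(\beta-1)/2}\left(\frac{2\pi j}S\right)^{\beta-1}. \tag{5.3}$$

This establishes the exponent $\beta-1$ for transitions of every order. The amplitude and angle agree with the limiting curve of [3], and (5.3) shows that they apply however slowly $j$ grows with $S$.

### 5.3. No transition regime

The range $0\le\beta\le1$ of theorem 1 was covered in section 3. For $\beta<0$ put $a=1-\beta>1$. On the unit circle (2.3) reads

$$W(e^{i\theta})=\Gamma(a)\left[e^{i\pi a/2}A(\theta)+e^{-i\pi a/2}A(2\pi-\theta)\right],\qquad A(\theta)=\sum_{k\ge0}(\theta+2\pi k)^{-a}. \tag{5.4}$$

The function $A$ is positive, decreasing and convex, and diverges at $\theta=0$.

**The airfoil, $-1<\beta<0$.** Here $e^{\pm i\pi a/2}$ are linearly independent over $\mathbb R$. In this basis the curve (5.4) is the boundary of the closed set

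$$\mathcal K=\Gamma(a)\,\{(P,Q):\ P\ge A(\theta),\ Q\ge A(2\pi-\theta)\ \text{for some }\theta\in(0,2\pi)\}.$$

The set $\mathcal K$ is convex, omits $0$, and is mapped into itself by dilations with factor at least $1$. Since $W$ is univalent, $W(\mathbb D)=\mathbb C\setminus\mathcal K$, and so $K=\{0\}\cup1/\mathcal K$.

For nonzero $z_1,z_2\in K$ and $p,q\ge0$ with $p+q=1$,

$$\frac1{pz_1+qz_2}=\frac{p|z_1|^2z_1^{-1}+q|z_2|^2z_2^{-1}}{|pz_1+qz_2|^2}.$$

The right-hand side is a convex combination of $z_1^{-1}$ and $z_2^{-1}$, multiplied by a factor of at least $1$. It thus lies in $\mathcal K$, and $K$ is convex.

The Faber polynomials of $K$ are defined by $\ln[t(1/W(t)-z)]=-\sum_{n\ge1}F_n(z)t^n/n$. Differentiating in $z$ gives $Z_S=zF_S'/S$. Kövari and Pommerenke [12] proved that the Faber polynomials of a convex compact set which is not a segment have all their zeros in its interior. The Gauss-Lucas theorem then completes the proof of theorem 1(a).

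The zeros cannot all be real for large $S$. For $z$ in the interior of $K$, the function (2.1) has no singularity in $|t|\le1$ except $t=1$. As $t\to1$ in the cut plane, it behaves as $-(1-t)^a/[z\Gamma(a)]$. The transfer theorem [13] gives

$$Z_S(z)\sim-\frac{S^{-a-1}}{z\,\Gamma(a)\Gamma(-a)}.$$

For a negative interior point $-x$ and a small fixed $\epsilon>0$, it follows that $|Z_S(-x+i\epsilon)|<|Z_S(-x)|$ for large $S$. This is impossible for a polynomial with only real zeros.

**A factorization for $\beta\le-1$.** It remains to prove theorem 1(b). For integer $\beta$ the weights form a Pólya frequency sequence, to which the classical theory of total positivity [14] applies. For other $\beta$ they do not, since $W$ has a branch point. We isolate the factor responsible.

With $m=\lfloor a\rfloor\ge2$, we claim that

$$W(t)=\frac{t\,P(t)\,C(t)}{(1-t)^m},\qquad P(t)=\prod_i(1+b_it),\quad b_i>0, \tag{5.5}$$

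where $C$ is a moment function with $C(0)=1$. We also claim that, for $a\ge3$, one of the $b_i$ can be taken to be at least $1$.

For integer $a$, take $C=1$ and let $P$ be the Eulerian polynomial, whose zeros are negative.

For non-integer $a$, equation (2.3) shows that $W\to0$ as $t\to\infty$ in the cut plane, and that

$$\operatorname{Im}W(T+i0)=\Gamma(a)\sin(\pi a)(\ln T)^{-a}\qquad(T>1).$$

The operator $t\,d/dt$ raises $a$ by one. Since $W$ vanishes at $0$ and at $-\infty$, Rolle's theorem supplies one more negative zero at each step. Starting from $1<a<2$, we obtain $m-1$ distinct negative zeros (their exact number was found by Peyerimhoff [15]). Use them to form $P$, and define $C$ by (5.5).

Then $C$ is analytic in the cut plane and vanishes at infinity. It has an integrable singularity at $1$, and $\operatorname{Im}C(T+i0)>0$. Cauchy's formula shows that $C$ is a moment function.

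Finally, $W$ has a zero in $[-1,0)$ when $a\ge3$. For $a=3$ it is $-1$. For $3<a<4$ it exists because $W(-1)>0$ by (5.4), while $W<0$ just to the left of $0$. For larger $a$ it follows by Rolle's theorem. We include this zero in $P$, which proves both claims.

Since $1-1/C$ is a Pick function, analytic on $(-\infty,1)$ and vanishing at $0$, there is a finite measure $\rho\ge0$ on $[0,1]$ with

$$\frac1{C(t)}=1-t\int\frac{d\rho(\xi)}{1-\xi t}. \tag{5.6}$$

The coefficients of $E(t)=(1-t)^2/C(t)$ therefore satisfy

$$E_n=-\int\xi^{n-3}(1-\xi)^2d\rho(\xi)\le0\quad(n\ge3),\qquad\sum_{n\ge0}E_n=0 . \tag{5.7}$$

The sum converges absolutely, and it vanishes because $E(t)\to0$ as $t\uparrow1$.

For $x>0$ set $v_n=Z_n(-x)$ and $Y_n=-v_{n+1}/x$, with generating functions

$$v(t)=\frac1{1+xW(t)},\qquad Y(t)=\frac{W(t)v(t)}t .$$

The polynomial $Y_n(x)$ has degree $n$, leading coefficient $(-1)^n$, and $Y_n(0)>0$. We must show that it has $n$ distinct positive zeros.

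**The range $-2<\beta\le-1$.** For $\beta=-1$, $Y(t)=[1-(2-x)t+t^2]^{-1}$ generates Chebyshev polynomials, and $Y_{S-1}$ vanishes at $x=4\sin^2(j\pi/2S)$, $1\le j<S$.

Now let $2<a<3$, so that $P=1+bt$. By (5.4), $\operatorname{Im}W(e^{i\theta})<0$ for $0<\theta<\pi$, and $W(-1)<0$. The same formula for $\mathrm{Li}_{\beta-1}$ gives $W'(-1)<0$. Hence the minimum of $W$ on $[-1,0]$ is attained at an interior point $t_*$. Put $x_*=-1/W(t_*)$.

For $0<x\le x_*$, follow $\arg(1+xW)$ along the upper unit semicircle, indented at $t=1$. Along the indentation it rises from $0$ to approximately $\pi a/2$. It then stays in $(\pi,2\pi)$, and ends at $2\pi$ because $1+xW(-1)>0$. So $1+xW$ has exactly two zeros in $\mathbb D$.

For $x<x_*$ neither zero is real, so they form a conjugate pair $t_0,\bar t_0$, with $t_0=re^{i\theta}$ and $0<\theta<\pi$. The pair depends continuously on $x$. It tends to $1$ as $x\to0$, and to $t_*$ as $x\to x_*$. We can therefore choose $x_1<\dots<x_{S-1}$ with $\theta(x_k)=k\pi/S$.

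Write $Y=(1+bt)/\Delta$, where $\Delta=E+xt(1+bt)$ vanishes at $t_0$ and $\bar t_0$. By (5.7), $\Delta$ is a quadratic polynomial minus $t^3\int(1-\xi)^2(1-\xi t)^{-1}d\rho$. Taking the second divided difference at $t_0,\bar t_0,t$ gives

$$R(t)=\frac{\Delta(t)}{(t-t_0)(t-\bar t_0)}=R(0)-t\int\frac{(1-\xi)^2\,d\rho(\xi)}{|1-\xi t_0|^2(1-\xi t)} .$$

Thus $-R$ is a Pick function, and $R$ is nonincreasing on $(-\infty,1)$. It is positive there, since $R(1^-)=x(1+b)/|1-t_0|^2$. So $1/R$ is a moment function, with some measure $\nu\ne0$, and

$$Y(t)=\int\frac{(1+bt)\,d\nu(\xi)}{(1-\xi t)(t-t_0)(t-\bar t_0)} .$$

We extract the coefficient of $t^{S-1}$ by residues. At $x=x_k$ we have $t_0^S=(-1)^kr^S$. Using $\operatorname{Im}[(1+bt_0)/(1-\xi t_0)]=(b+\xi)\operatorname{Im}t_0/|1-\xi t_0|^2$, we find

$$Y_{S-1}(x_k)=\int\frac{b+\xi}{|1-\xi t_0|^2}\left[\xi^S-(-1)^kr^{-S}\right]d\nu(\xi).$$

Since $\xi\le1<1/r$, this has sign $(-1)^{k+1}$. At $+\infty$ the sign of $Y_{S-1}$ is $(-1)^{S-1}$. There is thus a zero in each of the $S-1$ intervals $(x_1,x_2),\dots,(x_{S-1},\infty)$, as required.

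**The range $\beta\le-2$.** Here $m\ge3$, and we show that the $Y_n$ form a Sturm sequence. Fix $x>0$, and let $1+bt$ be a factor of $P$ with $b\ge1$. Define

$$g=\frac vE,\qquad h=\frac g{1-t},\qquad\tilde h=(1+bt)h,\qquad\text{so that}\qquad Y=\frac{P}{1+bt}\,\frac{\tilde h}{(1-t)^{m-3}} .$$

All four series have constant term $1$. Coefficients with negative index are taken to be zero.

Let $V^-(f;n)$ count the sign changes of $f_0,\dots,f_n$ with zeros deleted. Let $V^+(f;n)$ be the largest count obtainable by assigning signs to the zeros. Multiplication by $1+b_it$ or by $1/(1-t)$ does not increase $V^-$ [14]. Nor does it increase $V^+$: the map on $(f_0,\dots,f_n)$ is a linear bijection, and $V^+$ is the maximum of $V^-$ over a small neighbourhood. Hence

$$V^\pm(Y;n)\le V^\pm(\tilde h;n)\le V^\pm(h;n)\le V^\pm(g;n). \tag{5.8}$$

The factor $C$ need not diminish sign changes. The following property takes the place of that.

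**Lemma.** *Let $0\le p<q$. Suppose that $M=g_p=\max_{n\le p}g_n$, and that $v_n\le0$ for $p+2\le n\le q$. If $\lambda\ge0$ and $g_q\ge M-\lambda(q-p)$, then $g_n\ge M-\lambda(n-p)$ for all $p\le n\le q$. The same holds with $(g,v)$ replaced by $(-g,-v)$.*

*Proof.* Put $f_i=g_{p+i}-M+\lambda i$ for $i\ge0$, and $d=Ef$. Then $d_0=0$. Using $Eg=v$ and $\sum_jE_j=0$, we have

$$d_i=v_{p+i}-\sum_{j>i}E_j\,(g_{p+i-j}-M)+\lambda\,[t^{i-1}]\frac1{C(t)} .$$

By (5.6) and (5.7), $d_i\le0$ for $2\le i\le q-p$.

Let $\kappa=1/E=C/(1-t)^2$. The coefficients of $C$ are nonnegative and nonincreasing, so those of $C/(1-t)$ are positive and concave, hence log-concave. Their partial sums $\kappa_n$ are then log-concave too. It follows that $\kappa_{i-j}/\kappa_{i-1}$ is nondecreasing in $i$ for each $j\ge2$. Therefore

$$\frac{f_i}{\kappa_{i-1}}=d_1+\sum_{j=2}^id_j\frac{\kappa_{i-j}}{\kappa_{i-1}}$$

is nonincreasing for $1\le i\le q-p$. Its last value is nonnegative, so all its values are. ∎

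Let $n_0=0$, and let $n_{k+1}$ be the first $n>n_k$ with $(-1)^kY_n<0$, or $\infty$ if there is none. We prove by induction that, whenever $n_k$ is finite,

$$V^+(g;n_k)=k,\qquad(-1)^kg_{n_k}=\max_{n\le n_k}|g_n| . \tag{5.9}$$

This is clear for $k=0$. Assume it for some $k$, which we take to be even; for odd $k$ all signs are reversed.

Fix a finite $q$ with $n_k<q\le n_{k+1}$. Then $v_n=-xY_{n-1}\le0$ for $n_k<n\le q$. Let $p$ be the last point of $[n_k,q]$ at which $g$ attains its maximum $M$ over that interval.

The lemma with $\lambda=0$ gives $g_n\ge g_{n_k}>0$ on $[n_k,p]$. For $p<n\le q$, apply it on $[p,n]$ with $\lambda=(M-g_n)/(n-p)>0$. It shows that $g$ lies on or above its chord on $[p,n]$, and in particular that $g_{n-1}>g_n$. So $g$ is positive on $[n_k,p]$ and strictly decreasing on $[p,q]$. Hence

$$V^+(g;q)\le k+1 . \tag{5.10}$$

Now suppose that $n_{k+1}$ is finite, and take $q=n_{k+1}$. By construction $V^-(Y;n_k)=k$ and $V^-(Y;q)=k+1$. By (5.8)–(5.10), the counts $V^-$ for $\tilde h$, $h$ and $g$ are also $k$ at $n_k$ and $k+1$ at $q$. In particular $p<q$. Also, both $h$ and $\tilde h$ are nonnegative at $n_k$ and nonpositive at $q$.

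Since $b\ge1$, the combination $h_n+h_{n-1}=(1-b^{-1})h_n+b^{-1}\tilde h_n$ is likewise nonnegative at $n_k$ and nonpositive at $q$. Subtracting these two values and using the chord bound, we get

$$0\ge\sum_{n=n_k+1}^q(g_n+g_{n-1})\ge\sum_{n=p+1}^q(g_n+g_{n-1})\ge(q-p)(M+g_q).$$

Thus $g_q\le-M$. All the earlier $g_n$ lie in $[g_q,M]$, which proves (5.9) for $k+1$.

Finally, let $n$ be the first index in $(n_k,n_{k+1})$ with $Y_n=0$, if there is one, and again take $k$ even. Then $Y_{n-1}>0$. If $Y_{n+1}\ge0$, we would have $n+1<n_{k+1}$ and $V^+(Y;n+1)\ge k+2$, contradicting (5.8) and (5.10). So $Y_{n+1}<0$, and $n$ is the only zero in that interval. We have shown that, for every $x>0$,

$$Y_n(x)=0\quad\Longrightarrow\quad Y_{n-1}(x)\,Y_{n+1}(x)<0 .$$

The number of sign changes in $Y_0(x),\dots,Y_n(x)$ is $0$ for small $x$ and $n$ for large $x$. By the last implication, it is unaffected when $x$ crosses zeros of $Y_1,\dots,Y_{n-1}$, and it changes by at most one at each zero of $Y_n$. Hence $Y_n$ has $n$ distinct positive zeros. This completes the proof of theorem 1. ∎

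## 6. Summary

The zeros of the grand-canonical zeta-urn model are confined at every finite size. For $\beta>-1$ they never reach the curve $1/\mathrm{Li}_\beta(e^{i\theta})$. For $\beta\le-1$ they lie exactly on the negative axis, which proves the collapse seen numerically in [2]. The latter statement is a discrete counterpart of the reality of the zeros of the Mittag-Leffler function $E_{a,a}$ for $a\ge2$ [16].

Where there is a transition, the rule (4.1) gives the positions of individual zeros. It proves the scaling exponents proposed in [2] and yields the logarithmic terms in (5.1) and (5.2).

For $1<\beta<2$, theorem 2 leaves a bounded number of zeros unlocated, although theorem 1 still confines them. The leading zeros in this range are known for $\beta=3/2$ [4]. It would be interesting to extend (4.1) to $\beta\le1$, and to see whether (3.2) is useful for the Griffiths singularities of diluted pinning models, which depend on the zeros at all sizes simultaneously.
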